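\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nparagraph}[theorem]{}
\numberwithin{equation}{theorem}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{(#1)}\ }

\def\C{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\B{\mathsf{B}}
\def\bF{\mathbb{F}}
\def\bS{\mathbb{S}}
\def\bZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\PrL{\mathrm{Pr}^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
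\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Tensor-Hochschild complex over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A first order deformation of an associative algebra perturbs one operation subject to one equation. The Hochschild complex keeps the operation in degree two and the equation in degree three. A dg-category with a tensor product has more to perturb: the composition, the tensor product of arrows, and constraints such as an associator or a braiding. The coherence axioms tie these perturbations together. We construct a single complex governing all of them, for any system of operations and constraints described by an operad.

\begin{nparagraph}
The complex of Davydov, Crane and Yetter (\cite{Dav}, \cite{CY}) deforms the associator and keeps the underlying category fixed. Braidings are treated in the same spirit in \cite{Yet}. Deformations which also change the composition were studied by Shrestha \cite{Shr} and by Panero and Shoikhet \cite{PS}.

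Our starting point is the $\otimes$-Hochschild complex $TC^\bullet(\C)$ of Pimenov and Toledo \cite{PT}. It is defined for a monoidal dg-category with an invertible associator and a strictly commuting pentagon, and its differential is a sum over paths in associahedra. Their main result is that this differential squares to zero. They support its role as a deformation complex by interpreting the $2$-cocycles and by examples, and they point out that a general theory producing such a complex is missing.

Deformation functors of presentable linear categories were studied by Lurie \cite[\S16.6]{SAG}, and those of $E_n$-monoidal ones in \cite{ChF} and \cite{ChY}. Working in characteristic zero, Y.~Chen \cite{ChY} expresses the associated formal moduli problem through the $E_n$-center. He proves that it equals the functor of compactly generated deformations if the category is rigid and satisfies Lurie's conditions on generators.
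\end{nparagraph}

\begin{nparagraph}
Let $k$ be any field, and let $\cP$ be any operad in dg-categories on whose objects the symmetric groups act freely. This covers monoidal, braided, balanced and symmetric structures, with or without a unit. It also covers constraints which are not invertible, and axioms which hold only up to given homotopies.

To a dg-category $\C$ with an action of $\cP$, and to a cellular resolution $F$ of $\cP$, we attach an explicit complex $TC_F^\bullet(\C)$. It consists of the Hochschild complex of $\C$ and one more Hochschild complex for each cell. Our main result (proposition \ref{prop_complex}, example \ref{exa_monoidal} and theorem \ref{thm_main}) is the following.
\begin{enumerate}[label=\alph*)]
\item For the monoidal operad resolved by associahedra, $TC^\bullet_F(\C)$ is the complex of \cite{PT}.
\item For every $\cP$, $F$ and $\C$, the shift $TC^\bullet_F(\C)[2]$ is the tangent complex of the functor of deformations of the derived category of $\C$ together with its $\cP$-action.
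\item Suppose that the Hom-complexes of $\C$ have cohomology bounded above. Then deformations equipped with lifts of the objects form a formal moduli problem, whose tangent complex is obtained by removing the curvature term. If $\C$ is also generated by objects without self-extensions in degrees $\ge2$, then the compactly generated deformations form a formal moduli problem with tangent complex $TC^\bullet_F(\C)[2]$.
\end{enumerate}
So, for an ordinary linear category with any of these structures, the second cohomology classifies first order deformations and the third contains complete obstructions. Neither rigidity nor a restriction on the characteristic is needed. The boundedness in (c) cannot be omitted (example \ref{exa_unbounded}).
\end{nparagraph}

\begin{nparagraph}
Several ingredients are borrowed. The chains attached to cells generalize the admissible paths of \cite{PT}, and similar shuffle formulas occur for prestacks in \cite{DL}. The proof of (b) uses cotriple resolutions \cite{BB} and infinitesimal bimodules, whose role in Quillen cohomology is developed in \cite{Hoa} and \cite{HH}. The gluing of underlying categories in (c) follows Lurie's method.
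\end{nparagraph}

\begin{nparagraph}
Section \ref{sec_examples} treats special cases. For braided categories we obtain a complex with one column for each composition $n=n_1+\dots+n_r$ (proposition \ref{prop_braided}). For monoidal categories we express $TC^\bullet$ through the derived Drinfeld center, in any characteristic (proposition \ref{prop_center}).

For a smooth scheme $X$, the decomposition of the cohomology of $TC^\bullet$
$$
TH^n(X)\ \simeq\ \bigoplus_{j\ge1}H^{n+1-2j}(X,S^jT_X)
$$
is obtained in \cite{PT} in characteristic zero for $\dim X\le2$. We show that it holds in every dimension in characteristic zero, and for $\dim X\le 2p-2$ in characteristic $p$. In each positive characteristic it fails for some smooth projective variety (theorem \ref{thm_scheme}).

Finally, \cite{PT} proves that Kronecker quivers are rigid and asks about other quivers. We show that every quiver is rigid (theorem \ref{thm_quiver}).
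\end{nparagraph}

\begin{nparagraph}
Some questions are not settled here. As in \cite{PT}, the operations on $\C$ are dg-functors rather than $A_\infty$-functors. We give no formulas for the higher Lie brackets. The bound $2p-2$ is shown to be optimal for degeneration in terms of the cohomological dimension of $X$, but we do not determine the least dimension of a counterexample.
\end{nparagraph}

\section{$\otimes$-Hochschild complex of a dg-category over an operad}

We work over a field $k$, although in section \ref{sec_construction} any commutative ring will do. Dg-categories are small, complexes are cohomological, and signs that are not displayed follow the Koszul rule. Total complexes of cochains are formed with products. In \cite{PT} a direct sum is written, which is the same thing if the Hom-complexes are uniformly bounded below.

Fix an operad $\cP$ in dg-categories such that $\Sigma_n$ acts freely on the objects of $\cP(n)$. A \emph{$\cP$-category} $\C$ is an algebra over $\cP$, that is, over the monad
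$$
TA=\coprod_{n\ge0}\ (\cP(n)\otimes A^{\otimes n})/\Sigma_n .
$$
Thus objects of $\cP(n)$ give dg-functors $\C^{\otimes n}\to\C$, and arrows give natural transformations.

\subsection{Construction of the complex.}
\label{sec_construction}

\begin{nparagraph}
For a dg-category $A$, let $\B_\bullet A$ be the simplicial bar resolution of the diagonal bimodule. The complex $\B_qA(x,y)$ is spanned by symbols $(x\to x_0\to\dots\to x_q\to y)$, multilinear in the arrows, and the faces delete the $x_i$. Write $\B A$ for the normalized complex and $\eps\colon\B A\to A$ for composition. For a dg-functor $A\to\C$, the Hochschild complex is $C^\bullet(A,\C)=\Hom_{A\text{-}A}(\B A,\C)$. The $k$-linear maps
\begin{align*}
\iota(x\to y)&=(x\to y\xrightarrow{1}y),\\
h(x\to x_0\to\dots\to x_q\to y)&=(-1)^{q+1}(x\to x_0\to\dots\to x_q\to y\xrightarrow{1}y)
\end{align*}
satisfy $\eps\iota=1$, $\eps h=0$ and $\partial h+h\partial=1-\iota\eps$.

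We have $\B_\bullet(A\otimes A')=\B_\bullet A\otimes\B_\bullet A'$. This gives two natural maps of bimodules,
$$
\nabla\colon\B A\otimes\B A'\to\B(A\otimes A'),\qquad
\pi\colon\B(A\otimes A')\to\B A\otimes A'.
$$
The first is the Eilenberg--Zilber shuffle map, an associative and commutative quasi-isomorphism. The second is induced by the augmentation of $\B_\bullet A'$ to a constant simplicial object.
\end{nparagraph}

\begin{nparagraph}
A \emph{collection} $V$ is a sequence of $\Sigma_n$-equivariant $\cP(n)$-bimodules, with values $V(u,v)$. An \emph{operad over} $\cP$ is a collection $F$ with a unit $1\in F(1,1)$ and compositions
$$
\circ_i\colon F(u,v)\otimes F(u',v')\to F(u\circ_iu',v\circ_iv').
$$
These must satisfy the operad axioms and be natural with respect to arrows of $\cP$:
\begin{equation}\label{equ_natural}
(\beta a\alpha)\circ_i(\beta'a'\alpha')=\pm(\beta\circ_i\beta')(a\circ_ia')(\alpha\circ_i\alpha').
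\end{equation}
Equivalently, $F$ is a monoid for the composition product of collections. A map $V\circ V'\to U$ is by definition a natural equivariant family of maps
$$
V(u,v)\otimes\bigotimes_iV'(u_i,v_i)\to U\big(u(u_1,\dots,u_m),v(v_1,\dots,v_m)\big).
$$
The diagonal bimodules form an operad over $\cP$, again denoted by $\cP$. By means of $\nabla$, so do the bar resolutions, and $\eps\colon\B\cP\to\cP$ is a map of operads.

A \emph{module} over $F$ means an infinitesimal bimodule. This is a collection $H$ with operations $a\circ_i\phi$ and $\phi\circ_ia$, for $a\in F$ and $\phi\in H$, which make $F\oplus H$ an operad over $\cP$ when composites of two elements of $H$ are set to zero.
\end{nparagraph}

\begin{nparagraph}
Suppose we are given a set of \emph{cells} $e$, each with a dimension and with two objects $s_e,t_e$ of $\cP$ of the same arity. Consider the free graded operad $F$ over $\cP$ on elements $e\in F(s_e,t_e)$ of degree $-\dim e$. As a collection it is free on the planar trees with vertices labelled by cells, and composition is grafting extended by (\ref{equ_natural}).

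A \emph{resolution} of $\cP$ is such an $F$ with a differential $\partial$ and a quasi-isomorphism of operads $\eps\colon F\to\cP$. We require that the cells be well ordered so that $\partial e$ involves only earlier cells. Resolutions exist by the usual process of adding and killing cycles.

Define a map of operads $F\to\B\cP$, $a\mapsto[a]$, by the recursion
\begin{equation}\label{equ_chain}
[e]=\iota\eps(e)+h[\partial e].
\end{equation}
It commutes with $\eps$, and also with $\partial$. Indeed, by induction $[\partial e]$ is a cycle with $\eps[\partial e]=\eps(\partial e)$, so
$\partial[e]=\iota\eps(\partial e)+(1-\iota\eps)[\partial e]=[\partial e]$.
\end{nparagraph}

\begin{nparagraph}
Let $\C$ be a $\cP$-category. For $u,v\in\cP(n)$ put
$$
H(u,v)=\Hom_{\C^{\otimes n}\text{-}\C^{\otimes n}}\big(\B(\C^{\otimes n}),\ \C(u(-),v(-))\big).
$$
A cochain here takes $n$ rows of $q$ composable arrows, and vanishes if some column consists of identities. In particular $H(1,1)=C^\bullet(\C,\C)$.

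Let $b\in\B\cP(n)$ and $x\in\B(\C^{\otimes(m+n-1)})$. Denote by $b\cdot_ix\in\B(\C^{\otimes m})$ the image of $\nabla(b\otimes x)$ under the action of $\cP(n)$ on the block of factors $i,\dots,i+n-1$. Let $\pi_i$ be the projection which keeps the bar resolution on this block and composes the arrows in the other factors. Define
\begin{equation}\label{equ_actions}
(\phi\circ_ib)(x)=\phi(b\cdot_ix),\qquad
(a\circ_i\phi)(x)=\eps(a)\big((1\otimes\phi\otimes1)(\pi_ix)\big).
\end{equation}
In the first formula $\phi$ has arity $m$. In the second, $\phi$ has arity $n$, $a\in\B\cP(m)$, and $\eps(a)$ is applied through the functor $\cP(m)\otimes\C^{\otimes m}\to\C$.
\end{nparagraph}

\begin{lemma}\label{lemma_module}
These operations make $H$ a module over $\B\cP$, and hence over any resolution $F$.
\end{lemma}
\begin{proof}
They are natural equivariant chain maps, because $\nabla$, $\pi$ and $\eps$ are. The unit axioms are clear. An associativity axiom involves $\phi\in H$ and two elements $a,b\in\B\cP$ placed on a rooted tree, and there are three cases.

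If $\phi$ is at the root, both sides evaluate $\phi$ on the image of a triple shuffle of $a$, $b$ and $x$. They agree since $\nabla$ is associative and commutative.

If both $a$ and $b$ lie on the path from $\phi$ to the root, both sides apply $\phi$ to the same projection of $x$. They then apply the same arrow of $\cP$, since $\eps$ is a map of operads.

In the remaining case, $b$ is inserted in an input of $a\circ_i\phi$, and we must compute $\pi_i(b\cdot_jx)$. The projection comes from a simplicial map, and $\nabla$ is natural. So if $j$ is an input of $\phi$, the projection commutes with shuffling in $b$. If $j$ is another input of $a$, the simplicial map factors through the augmentation of $\B_\bullet\cP$. The shuffle map with a constant simplicial object is the identity, so we get the projection of $x$ with $\eps(b)$ applied to the relevant factors. These are the two required identities.
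\end{proof}

\begin{nparagraph}
A \emph{derivation} is a homogeneous map of graded collections $\psi\colon F\to H$ such that
\begin{equation}\label{equ_leibniz}
\psi(a\circ_ib)=\psi(a)\circ_i[b]+(-1)^{|\psi||a|}[a]\circ_i\psi(b).
\end{equation}
By lemma \ref{lemma_module} and the freeness of $F$, any family of values $\psi_e$ on the cells extends to a unique derivation. The \emph{$\otimes$-Hochschild complex} is
$$
TC_F^\bullet(\C)=C^\bullet(\C,\C)\times\prod_eH(s_e,t_e)[-1-\dim e].
$$
Write $d_H$ for the differential of $H$. For a cochain $(\phi,\psi)$ of degree $n$, set $d(\phi,\psi)=(d_H\phi,\psi')$, where
\begin{equation}\label{equ_d}
\psi'_e=(-1)^{n|e|}\sum_i[e]\circ_i\phi\ -\ \phi\circ_1[e]\ -\ d_H\psi_e\ -\ (-1)^n\psi(\partial e).
\end{equation}
Every term is a finite sum determined by (\ref{equ_chain}), (\ref{equ_actions}) and (\ref{equ_leibniz}).
\end{nparagraph}

\begin{proposition}\label{prop_complex}
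We have $d^2=0$ on $TC^\bullet_F(\C)$.
\end{proposition}
\begin{proof}
For $a\in F$ put $\ad_\phi(a)=(-1)^{|\phi||a|}\sum_j[a]\circ_j\phi-\phi\circ_1[a]$. In
$\ad_\phi(a)\circ_i[b]\pm[a]\circ_i\ad_\phi(b)$, the two terms with $\phi$ between $a$ and $b$ cancel. By lemma \ref{lemma_module}, the remaining terms add up to $\ad_\phi(a\circ_ib)$. Hence $\ad$ maps $H(1,1)$ to the complex of derivations $\Der(F,H)$. It is a chain map, since $[-]$ and the operations (\ref{equ_actions}) are. Formula (\ref{equ_d}) is the differential of its cone shifted by $-1$.
\end{proof}

\begin{example}\label{exa_monoidal}
Let $\cP$ describe monoidal categories without a unit. Its objects are the bracketed words using each of $n$ letters once, with one basis arrow between any two bracketings of the same word. Cellular chains on the associahedra form a resolution. It has one cell $m_n$ of dimension $n-2$ for each $n\ge2$, going from the left bracketing to the right one, and $\partial m_n=\sum\pm m_a\circ_jm_b$.

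By (\ref{equ_chain}), we obtain $[m_n]$ by shuffling the chains of the two factors of each facet and appending the terminal vertex. Facets containing that vertex contribute degenerate chains. So $[m_n]$ is the signed sum of the admissible paths of \cite{PT}.

Use the associators to identify $H(s_{m_n},t_{m_n})$ with the column $C^{n-1,\bullet}$ of \cite{PT}, and write $\psi_{m_1}=\phi$. The terms $\psi_{m_a}\circ_j[m_b]$ of (\ref{equ_d}) give the inner terms of the Davydov--Yetter differential for $b=2$, and the higher component $d_{b-1}$ for $b\ge3$. The terms $[m_a]\circ_j\psi_{m_b}$ vanish unless $a=2$, when they give the two outer terms. Thus $TC^\bullet_F(\C)$ is the complex of \cite{PT}, with a definite choice of the signs left implicit there. We denote it by $TC^\bullet(\C)$.
\end{example}

\subsection{Comparison with the monadic complex.}

The complexes $C^\bullet(T^n\C,\C)$, $n\ge0$, are related by cofaces $d^0,\dots,d^{n+1}$. For $j\ge1$, the map $d^j$ is restriction along the functor $T^{n+1}\C\to T^n\C$ which multiplies the $j$-th and $(j+1)$-st copies of $T$ or, for $j=n+1$, lets the last copy act on $\C$.

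The map $d^0\colon C^\bullet(A,\C)\to C^\bullet(TA,\C)$ is extension by the Leibniz rule. On $\cP(m)\otimes A^{\otimes m}$ it is a sum of $m$ terms. The $i$-th term applies the cochain to the $i$-th copy of $A$, composes the arrows in all other factors, and combines the results through the action on $\C$. Put
$$
M(\C)=\Tot_n C^\bullet(T^n\C,\C).
$$

\begin{proposition}\label{prop_monadic}
The complexes $TC^\bullet_F(\C)$ and $M(\C)$ are connected by quasi-isomorphisms commuting with the projections to $C^\bullet(\C,\C)$.
\end{proposition}
\begin{proof}
Let $E$ be either $F$ or $\B\cP$, and put $M^n(E)=\Hom(E^{\circ n},H)$. Elements of $E^{\circ n}$ are labelled trees with $n$ levels, counted from the root. We write $\bar y\in E$ for the composite of such a tree $y$. Define cofaces by
$$
(d^0\psi)(a;y_1,\dots,y_m)=\sum_i\pm\, a(\bar y_1,\dots,\psi(y_i),\dots,\bar y_m),
$$
by composing levels $j$ and $j+1$ for $1\le j\le n$, and by letting the last level act on the value of $\psi$ for $j=n+1$. The coface identities follow from the module axioms. Let $M(E)$ be the total complex.

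The map $\delta=\sum(-1)^jd^j$ equals $\ad$ on $M^0(F)$, and its kernel on $M^1(F)$ consists of the derivations. Hence $TC^\bullet_F(\C)$ is a subcomplex of $M(F)$. We will obtain quasi-isomorphisms
$$
TC_F^\bullet(\C)\longrightarrow M(F)\longleftarrow M(\B\cP)\longleftarrow M(\C).
$$

\step{a} Collections are dg-modules over a dg-category, and so are modules over $F$. Call such an object \emph{semifree} if it has a well ordered basis in which the differential of each element involves only earlier ones. A quasi-isomorphism of semifree objects is a homotopy equivalence.

The collection $F$ is semifree: order the trees by the multisets of their labels. The collection $\B\cP$ is semifree because $k$ is a field and $\Sigma_n$ acts freely on objects.

If $V$ is free on one element of arity $m$, then $V\circ V'$ is obtained from $V'^{\otimes m}$ by extension of scalars. This operation preserves semifree objects and homotopy equivalences. Also, $V\circ V'$ is a dg-functor of $V$. Filtering $V$ by its basis, we see that $\circ$ preserves semifree collections and quasi-isomorphisms between them. So $F^{\circ n}\to(\B\cP)^{\circ n}$ is a homotopy equivalence for each $n$. The filtration by $n$ is complete, hence the middle arrow is a quasi-isomorphism.

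\step{b} Let $\Omega_n$ be the free $F$-module on the collection $F^{\circ n}$, so that $M^n(F)=\Hom_F(\Omega_n,H)$. As a collection it is generated by formal composites $w\circ_ly$, with $w\in F$ and $y\in F^{\circ(n+1)}$. The same description defines a collection $\Omega_{-1}$.

The cofaces are induced by maps $d_j\colon\Omega_n\to\Omega_{n-1}$, $0\le j\le n$. For $j\ge1$ they compose levels $j$ and $j+1$ of $y$. For $y=(a;y_1,\dots,y_m)$, the map $d_0$ is the sum over $i$ of the terms which keep $y_i$ and compose everything else into $w$. This also defines $d_0\colon\Omega_0\to\Omega_{-1}$.

Let $s\colon\Omega_n\to\Omega_{n+1}$ add a last level of units to $y$. It is a chain map of collections, with $d_{n+1}s=1$ and $d_js=sd_j$ for $j\le n$. So $\pm s$ contracts the augmented complex $\Omega_\bullet\to\Omega_{-1}$. Consequently the projection
\begin{equation}\label{equ_omega}
\bigoplus_{n\ge0}\Omega_n[n]\ \longrightarrow\ \mathrm{Cone}\big(\Omega_1/\delta\Omega_2\to\Omega_0\big)
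\end{equation}
is a quasi-isomorphism, both sides being quasi-isomorphic to $\Omega_{-1}$.

The source is a semifree module by (a). The module $\Omega_1/\delta\Omega_2$ represents derivations, so it is semifree on the cells, and the target is semifree too. Hence (\ref{equ_omega}) is a homotopy equivalence of modules. Applying $\Hom_F(-,H)$ shows that the first arrow is a quasi-isomorphism.

\step{c} Define the last arrow by sending $\psi\in C^\bullet(T^n\C,\C)$ to the map $y\mapsto\psi(\nabla(y\otimes-))$. It commutes with $d^j$ for $j\ge1$ by associativity and commutativity of $\nabla$. It commutes with $d^0$ by the computation of $\pi\nabla$ in lemma \ref{lemma_module}.

The category $T^n\C$ is the disjoint union of the categories $A_\tau/\Gamma_\tau$, over the isomorphism classes of trees $\tau$ with $n$ levels. Here $\Gamma_\tau$ is the automorphism group of $\tau$ and
$$
A_\tau=\bigotimes_v\cP(m_v)\otimes\C^{\otimes l},
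$$
where $m_v$ are the arities of the vertices and $l$ is the number of leaves. The group $\Gamma_\tau$ acts freely on the objects of $A_\tau$, as one sees starting from the root.

On the factor indexed by $\tau$, our map is obtained by applying $\Hom_{A_\tau\text{-}A_\tau}(-,\C)^{\Gamma_\tau}$ to
$$
\nabla\colon\bigotimes_v\B\cP(m_v)\otimes\B(\C^{\otimes l})\to\B A_\tau .
$$
This is a quasi-isomorphism of semifree equivariant bimodules, hence an equivariant homotopy equivalence. So the last arrow is a quasi-isomorphism for each $n$, and therefore on total complexes. All three arrows are the identity for $n=0$.
\end{proof}

The cohomology of $TC^\bullet_F(\C)$ is thus independent of $F$. We denote it by $TH^\bullet(\C)$.

\subsection{The deformation functor.}

\begin{nparagraph}\label{par_algebras}
For an $E_\infty$-algebra $R$ over $k$, let $\PrL_R$ be the $\infty$-category of presentable $R$-linear $\infty$-categories. Passing to the derived category of modules is a symmetric monoidal functor $A\mapsto DA$ with values in $\PrL_k$. Functors $DA\to DA'$ correspond to bimodules \cite{Toe}.

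We consider algebras in $\PrL_R$ over the enriched operad $D\cP$, and use the following general facts \cite{Hau}.
\begin{enumerate}[label=\roman*)]
\item Algebras are monadic over $\PrL_R$. The free algebra on $\cD$ is $\coprod_n(D\cP(n)\otimes\cD^{\otimes n})_{h\Sigma_n}$.
\item The functor $D$ takes $\cP$-categories to algebras. Extension and restriction of scalars induce adjoint functors on algebras.
\item Algebra structures on $\cD$ are maps from $D\cP$ to the operad $\mathcal{E}nd_R(\cD)$ formed by the categories $\Fun_R(\cD^{\otimes n},\cD)$.
\end{enumerate}
If $\cP$ comes from an operad in groupoids, one can equally use algebras over the corresponding $\infty$-operad \cite{HA}, with the same proofs.
\end{nparagraph}

\begin{nparagraph}
An augmented $E_\infty$-algebra is \emph{Artinian} if it is obtained from $k$ by finitely many extensions $R\to R_1$ of the form
\begin{equation}\label{equ_square}
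R=R_1\times_{R_0}R_2,\qquad R_0=k\oplus k[m],\quad R_2=k,\quad m\ge1 .
\end{equation}
A functor from Artinian algebras to spaces is a \emph{formal moduli problem} if it sends $k$ to a point and preserves these pullbacks \cite[\S12.1]{SAG}.

Let $\Def_\C(R)$ be the space of algebras $\cD$ in $\PrL_R$ with an equivalence of algebras $k\otimes_R\cD\simeq D\C$. Let $\Def^c_\C(R)$ be the subspace where $\cD$ is compactly generated. For a set $\cG$ of objects of $\C$ generating $D\C$, let $\Def^\cG_\C(R)$ be the space of deformations with a chosen lift of each $X\in\cG$. Put
$$
TC^\bullet_{F,\cG}(\C)=\ker\Big(TC^\bullet_F(\C)\to\prod_{X\in\cG}\C(X,X)\Big).
$$
In degree two the quotient is the curvature of the objects of $\cG$, compare \cite{KL}.

For a complex $K$, write $|K|$ for the Dold--Kan space with $\pi_i|K|=H^{-i}K$. We say that one of these functors has \emph{tangent complex} $K[2]$ if the double loop space of its value on the square zero extension $k\oplus W$ is $|K\otimes W|$, naturally in the finite dimensional complex $W$ concentrated in degrees $\le0$. For a formal moduli problem this is the usual notion, and the value itself is then $|K[2]\otimes W|$.
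\end{nparagraph}

\begin{theorem}\label{thm_main}
Let $\C$ be a $\cP$-category and $F$ a resolution of $\cP$.
\begin{enumerate}[label=\arabic*)]
\item The tangent complex of $\Def_\C$ is $TC^\bullet_F(\C)[2]$. In particular, $TH^\bullet(\C)$ depends only on the algebra $D\C$.
\item Suppose that each complex $\C(X,Y)$ has cohomology bounded above. Then for every generating set $\cG$, the functor $\Def^\cG_\C$ is a formal moduli problem with tangent complex $TC^\bullet_{F,\cG}(\C)[2]$.
\item Suppose in addition that $H^i\C(X,X)=0$ for all $X\in\cG$ and $i\ge2$. Then $\Def^c_\C$ is a formal moduli problem with tangent complex $TC^\bullet_F(\C)[2]$.
\end{enumerate}
\end{theorem}

In case 3), deformations over $k[t]/t^2$ are therefore classified by $TH^2(\C)$. A deformation over $k[t]/t^n$ extends to $k[t]/t^{n+1}$ if and only if its obstruction class in $TH^3(\C)$ vanishes. In characteristic zero, the Lurie--Pridham theorem \cite[Theorem 13.0.0.2]{SAG} gives a dg-Lie algebra quasi-isomorphic to $TC^\bullet_F(\C)[1]$ whose Maurer--Cartan functor is $\Def^c_\C$. The same statements hold in case 2) for $TC^\bullet_{F,\cG}$ and $\Def^\cG_\C$.

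\begin{proof}
Steps (a)--(c) prove the first assertion, and steps (d)--(g) prove the other two.

\step{a} The algebra $D(TA)$ is free on $DA$. By \ref{par_algebras}(i), it suffices to show that $(DA')_{h\Gamma}\simeq D(A'/\Gamma)$ when a group $\Gamma$ acts freely on the objects of $A'$. This holds because both categories are monadic over $DA'$, with the same monad $\bigoplus_{\gamma\in\Gamma}\gamma$.

For any finite dimensional complex $W$, put $\C_W=\C\otimes(k\oplus W)$. For a $\cP$-category $A$ over $\C$, let
$$
L(A,W)=\Omega\Map_{/D\C}(DA,D\C_W),
$$
where we take algebra maps and use $A\to\C\to\C_W$ as base point. If $W$ lies in degrees $\le0$, the adjunction of scalars gives $\Omega^2\Def_\C(k\oplus W)=L(\C,W)$.

The simplicial resolution $T^{\bullet+1}\C\to\C$ splits on underlying dg-categories. By monadicity, $D$ takes it to a colimit diagram of algebras. Hence
\begin{equation}\label{equ_L}
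L(\C,W)\simeq\Tot_nL(T^{n+1}\C,W).
\end{equation}
We must identify the terms with Hochschild complexes, coherently in $n$. To do this we represent cochains by strict functors.

\step{b} For an $A$-bimodule $N$, let $Z(N)$ be the dg-category made of two copies of $A$, with arrows $N$ from the first copy to the second and zero in the other direction. Put $Z_qA=Z(\B_qA)$. There are natural functors $A\sqcup A\to Z_qA\to A$, the second one given by $\eps$.

Define $\lambda\colon Z_q(TA)\to T(Z_qA)$ as follows. On each copy of $TA$ it is induced by the inclusion of the corresponding copy of $A$. On the bimodule it is induced by
$$
\eps\otimes1\colon\ \B_q\cP(m)\otimes(\B_qA)^{\otimes m}\to\cP(m)\otimes(\B_qA)^{\otimes m}.
$$
This formula is $\Sigma_m$-equivariant and simplicial in $q$. It is compatible with the unit and multiplication of $T$, since $\eps$ is natural and monoidal.

Consequently the diagram $T(A\sqcup A)\to T(Z_qA)\to TA$ is strictly functorial for \emph{all} maps of $\cP$-categories $TA\to TA'$. Namely, the map extending $g\colon A\to TA'$ acts on the middle term by the extension of $\lambda\circ Z_q(g)$.

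For $A$ over $\C$, let $L_q(TA,W)$ be the space of diagonal fillers, in algebras, of the square obtained by applying $D$ to
$$
\begin{array}{ccc}
T(A\sqcup A)&\longrightarrow&\C_W\\
\downarrow&&\downarrow\\
T(Z_qA)&\longrightarrow&\C .
\end{array}
$$
With $TA$ in place of $T(Z_qA)$, the space of fillers is $L(TA,W)$. So there is a natural map
\begin{equation}\label{equ_Lq}
L(TA,W)\to\Tot_qL_q(TA,W).
\end{equation}

We claim that it is an equivalence. By freeness we may drop $T$ and compute in $\PrL_k$. A functor out of $DZ(N)$ amounts to two functors $f_0,f_1$ out of $DA$ and a bimodule map $N\to\Hom(f_0-,f_1-)$. Hence the fillers for $Z(N)$ form the derived mapping space $\Map_{A\text{-}A}(N,\C\otimes W)$.

Since $\B_\bullet A$ resolves $A$, the target of (\ref{equ_Lq}) is the space of endomorphisms of the functor $DA\to D\C_W$ reducing to the identity. The source is the space of automorphisms with the same property. These agree, because $W$ has square zero.

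\step{c} Let $\widetilde C^q(A,\C)=\Hom_{A\text{-}A}(\B_qA,\C)$ be the complex of unnormalized $q$-cochains. A strict filler of the square is given on $\B_qA$ by $\eps+\psi$, where $\psi$ is a degree zero cocycle of $\widetilde C^q(A,\C)\otimes W$. So the set of such cocycles maps to $L_q(TA,W)$, naturally in $TA$, $q$ and $W$.

Replace $W$ by $W\otimes N^*(\Delta^l)$, where $N^*$ denotes normalized cochains, and take the geometric realization in $l$. The functor $L_q$ inverts quasi-isomorphisms in $W$, so we get a natural map
$$
|\widetilde C^q(A,\C)\otimes W|\to L_q(TA,W).
$$
It is an equivalence: by (b), it is the standard computation of derived maps out of the cofibrant bimodule $\B_qA$ by a simplicial resolution of the target.

Now take $A=T^n\C$. The multiplication $TTA\to TA$ acts on strict fillers through $\lambda$. Since $W^2=0$, the product $(\eps+\psi)^{\otimes m}$ equals $\eps^{\otimes m}$ plus the $m$ terms linear in $\psi$. So this face induces $d^0$. The other faces are obtained by applying $T$ to dg-functors, and they induce the restrictions $d^j$.

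A totalization can be computed from the cofaces alone, and normalized and unnormalized cochains are naturally quasi-isomorphic. Thus (\ref{equ_L}) and (\ref{equ_Lq}) give $L(\C,W)\simeq|M(\C)\otimes W|$, and proposition \ref{prop_monadic} proves 1). Under this equivalence, evaluating a natural automorphism on objects corresponds to projecting to the term $n=q=0$.

\step{d} Assume from now on the boundedness in 2). Let $\cD$ be a deformation of $D\C$ over an Artinian $R$. The module $R$ is a finite extension of shifts of $k$. So every object $N$ of $\cD$ is naturally a finite extension of shifts of $k\otimes_RN$.

For a lift $\widetilde X$ of $X\in\cG$, the functor $\Hom(\widetilde X,-)$ is therefore a finite extension of shifts of $\Hom(X,k\otimes_R-)$. Hence $\widetilde X$ is compact. Hom out of a compact object commutes with base change, and this has two consequences. First, lifts of all objects of $\cG$ generate $\cD$, since an object right orthogonal to them has zero reduction. Second, the Hom-complexes between compact objects of $\cD$ have cohomology bounded above, since their reductions do.

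We will use \emph{patching} \cite[\S16.2]{SAG}: for a square (\ref{equ_square}), the $\infty$-category of $R$-modules with cohomology bounded above is the pullback of the corresponding categories over the $R_i$. The inverse functor is the fiber product of modules.

\step{e} We first glue the underlying categories. Let $\cD_1,\cD_2,\cD_0$ be compatible compactly generated deformations over $R_1,R_2,R_0$. Let $\cD'\subset\cD_1\times_{\cD_0}\cD_2$ be the localizing subcategory generated by the objects with compact components. These objects are compact.

Suppose that the triple comes from a compactly generated $\cD$ over $R$. The functor from $\cD$ to the pullback lands in $\cD'$. It is fully faithful, because every object is the fiber product of its base changes. Given $(N_1,N_2,N_0)$ with compact components, put $N=N_1\times_{N_0}N_2\in\cD$. For compact $Y\in\cD$, patching the modules $\Hom(R_i\otimes_RY,N_i)$ shows that $R_i\otimes_RN\to N_i$ becomes an equivalence under $\Hom(R_i\otimes_RY,-)$. So it is an equivalence, and $\cD\simeq\cD'$.

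Conversely, suppose that a triple carries compatible lifts of $\cG$. By patching, the functor $R_i\otimes_R\cD'\to\cD_i$ is fully faithful on compact generators. By (d), their images are compact and generate $\cD_i$. So this functor is an equivalence. This proves that underlying categories with lifts of $\cG$ glue.

Under the hypothesis of 3), compatible lifts always exist. By induction on the number of extensions (\ref{equ_square}), we may assume that $X\in\cG$ lifts to $\cD_1$. The image $X_0$ of this lift in $\cD_0=R_0\otimes D\C$ is, as an object of $D\C$, an extension of $X$ by $X[m]$. The extension splits because $H^{m+1}\C(X,X)=0$. A splitting gives an equivalence $R_0\otimes X\simeq X_0$, and hence a compatible lift. If the triple comes from $\cD$, this lift lies in $\cD'\simeq\cD$, which continues the induction. So compactly generated deformations of the underlying category glue as well.

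\step{f} Next we glue the algebra structures on a compactly generated $\cD$. Consider the map of operads
$$
\mathcal{E}nd_R(\cD)\to\mathcal{E}nd_{R_1}(\cD_1)\times_{\mathcal{E}nd_{R_0}(\cD_0)}\mathcal{E}nd_{R_2}(\cD_2).
$$
In each arity these are categories of bimodules over the compact objects of $\cD$, and base change acts on each value of a bimodule separately. So the map preserves colimits and is fully faithful. By patching, its image contains every triple whose reduction to $k$ has values with cohomology bounded above.

An object $u$ of $\cP(n)$ acts on $D\C$ by the bimodule $\C(Y,u(X_1,\dots,X_n))$, which has this property. Since these objects generate $D\cP(n)$, every operad map from $D\cP$ to the pullback which deforms the given action lands in the image. It therefore factors uniquely through $\mathcal{E}nd_R(\cD)$. By \ref{par_algebras}(iii) and (e), the functors in 2) and 3) are formal moduli problems.

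\step{g} The space $\Def^c_\C(R)$ is a union of components of $\Def_\C(R)$, so its tangent complex is given by 1). The fiber of $\Def^\cG_\C\to\Def_\C$ is the product of the spaces of lifts of the $X\in\cG$. Hence $\Omega^2\Def^\cG_\C(k\oplus W)$ is the fiber of the evaluation map
$$
L(\C,W)\to\prod_{X\in\cG}|\C(X,X)\otimes W|.
$$
By the last sentence of (c), this fiber is $|TC^\bullet_{F,\cG}(\C)\otimes W|$.
\end{proof}

\begin{example}\label{exa_unbounded}
Assertion 2) fails without boundedness. Let $A=k\oplus V$ be the square zero extension with zero differential, where $V$ has one basis element $v_i$ in each degree $i\in\bZ$. Regard $A$ as a monoidal (or braided, or symmetric) dg-category with one object. Let $\theta$ be the derivation with $\theta(v_i)=v_{i+1}$, and let $R_0=k\oplus k\eta$ with $|\eta|=-1$. The automorphism $1+\eta\theta$ of $R_0\otimes A$ is a point of $\Omega\Def^\cG_A(R_0)$.

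This point does not come from a deformation over $R=k\times_{R_0}k=k[t]/t^2$. Indeed, any $R$-module $N$ determines a gluing automorphism $1+\eta\theta_N$, where $\theta_N$ is a natural operator of degree one on $H^\bullet(k\otimes_RN)$. It is nilpotent for perfect $N$, hence locally nilpotent for all $N$ by passing to filtered colimits. But $\theta$ is not locally nilpotent.
\end{example}

\section{Special cases and examples}
\label{sec_examples}

\subsection{Braided and symmetric categories.}

The operad of symmetric monoidal categories consists of contractible groupoids. So any dg-operad $O$ gives an operad over $\cP$, with $F(u,v)=O(n)$. This is a resolution when $O$ is a semifree resolution of the commutative operad with generators permuted freely by the symmetric groups.

\begin{nparagraph}
For braided categories without a unit, let $K$ be the Fulton--MacPherson operad of the plane. For $n\ge2$, the quotient $K(n)/\Sigma_n$ is a compact aspherical manifold with corners, of dimension $2n-3$, whose fundamental group is the braid group $B_n$. As an operad of sets, $K$ is free on the interiors of the $K(n)$. The operad $\cP$ is the linearization of the fundamental groupoids $\Pi$ of $K$, restricted to the points given by bracketed words \cite[Chapter 6]{Fre}.

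Salvatore \cite[Theorem 1.1]{Sal} constructed finite equivariant regular cell decompositions of the $K(n)$ in which a composite of cells is a cell. Let $F'(u,v)$ be the cellular chain complex of the covering of $K(n)$ with fiber $\Pi(u,x)\times\Pi(x,v)$ over $x$. The components of this covering are contractible and are indexed by $\Pi(u,v)$. So $F'$ is a resolution, whose cells are the orbits of interior cells. Formula (\ref{equ_d}) gives a braided $\otimes$-Hochschild complex with finitely many columns in each arity. At the cost of some choices, it can be made much smaller.
\end{nparagraph}

\begin{proposition}\label{prop_braided}
The braided operad has a resolution $F$ with one cell of arity $n$ and dimension $n+r-3$ for each composition $n=n_1+\dots+n_r$ of each $n\ge2$. Consequently theorem \ref{thm_main} holds for a braided dg-category with a complex of the form
$$
TC^\bullet_F(\C)=\prod_{r\ge1}\ \prod_{n_1,\dots,n_r\ge1}C^{n-1,\bullet}[2-n-r],\qquad n=n_1+\dots+n_r,
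$$
where $C^{n-1,\bullet}=C^\bullet(\C^{\otimes n},\C)$.
\end{proposition}
\begin{proof}
Let $F'_{<n}$ be the suboperad generated in arities less than $n$. The collection of generators $V'_n=F'(n)/F'_{<n}(n)$ is induced from the complex of free $kB_n$-modules of chains on the universal cover of $K(n)/\Sigma_n$ relative to its boundary.

The group $B_n$ has a classifying space with $\binom{n-1}{j}$ cells of dimension $j$ (\cite{FN}, \cite{Slv}). By Poincar\'e--Lefschetz duality, $V'_n$ is homotopy equivalent to a semifree collection $V_n$ with $\binom{n-1}{j}$ generators of dimension $2n-3-j$. Putting $j=n-r$ gives the stated count.

Suppose that we have built $F_{<n}$ on $V_2,\dots,V_{n-1}$, with a map $F_{<n}\to F'_{<n}$ over $\cP$ which is a quasi-isomorphism on generators. Filtering by the number of vertices of a tree shows that this map is a quasi-isomorphism in every arity. Hence the cone of $F_{<n}(n)\to\cP(n)$ is quasi-isomorphic to $V'_n$.

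Choose a quasi-isomorphism from $V_n$ to this cone. Its two components define $\partial$ and $\eps$ on new cells $V_n$, and they make $F_{<n+1}(n)\to\cP(n)$ a quasi-isomorphism. Since $F'\to\cP$ is a surjective quasi-isomorphism, the map to $F'$ extends over the new cells. It is a quasi-isomorphism on generators by the five lemma, which completes the induction.
\end{proof}

For a linear category, a $2$-cochain has four components, indexed by $(1)$, $(2)$, $(3)$ and $(1,1)$. They have the types of a composition, a tensor product of arrows, an associator and a braiding.

\subsection{Drinfeld center.}

In the rest of the paper $\cP$ is the monoidal operad of example \ref{exa_monoidal}. In characteristic zero the next statement also follows from theorem \ref{thm_main} and \cite[Theorem A]{ChY}.

\begin{proposition}\label{prop_center}
Suppose that $\cD=D\C$ has a unit, and let $\cZ=\Fun_{\cD\text{-}\cD}(\cD,\cD)$ be its Drinfeld center. Then $TC^\bullet(\C)[-1]$ is equivalent to the fiber of $\End_\cZ(1)\to\End_\cD(1)$.
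\end{proposition}
\begin{proof}
Put $\cD_W=D\C_W$. Unital monoidal functors form a union of components of the space of non-unital ones \cite[\S5.4.3]{HA}, so we may use them to compute $L(\C,W)$. A monoidal functor $\cD\to\cD_W$ is the same as a left $\cD$-action on the right $\cD_W$-module $\cD_W$. Thus $\Map(\cD,\cD_W)$ is a fiber of the forgetful map from the space of bimodules to the space of right modules.

Take the fibers over the same spaces for $W=0$, and loop twice. This gives a fiber sequence
$$
\Omega L(\C,W)\to|\End_\cZ(1)\otimes W|\to|\End_\cD(1)\otimes W|,
$$
natural in $W$. By theorem \ref{thm_main}, the first term is $|TC^\bullet(\C)[-1]\otimes W|$. Now let $W$ run through the complexes $k[m]$.
\end{proof}

\subsection{Smooth schemes.}

\begin{nparagraph}
Let $X$ be a smooth separated scheme of finite type over $k$. We write $TH^\bullet(X)=TH^\bullet(\C)$ for any monoidal dg-category with $D\C\simeq D_{qc}(X)$ as monoidal categories. By theorem \ref{thm_main} the choice does not matter.

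Such a $\C$ exists in every characteristic. Take a finite affine cover closed under intersections. The free presheaves of $\cO$-modules $P_U$ on this poset satisfy $P_U\otimes P_V=P_{U\cap V}$. By induction on the poset, a complex of presheaves with perfect values is quasi-isomorphic to a bounded complex of finitely generated projectives. So we may take for $\C$ the bounded complexes of finitely generated projectives with quasi-coherent cohomology.

By \cite{BFN}, the center of $D_{qc}(X)$ is $D_{qc}$ of the derived loop space $X\times_{X\times X}X$, and its unit is the structure sheaf of the constant loops. Let $\cO_X\otimes\bS^1$ be the sheaf of Hochschild chains, and put
$$
\cO_X\otimes\bS^2=\cO_X\otimes^L_{\cO_X\otimes\bS^1}\cO_X,\qquad
\cH_X=R\mathcal{H}om_{\cO_X}(\cO_X\otimes\bS^2,\cO_X).
$$
Then $\End_\cZ(1)=R\Gamma(X,\cH_X)$. The base point splits $\cH_X$ as $\cO_X\oplus\bar\cH_X$, and proposition \ref{prop_center} gives $TC^\bullet(\C)\simeq R\Gamma(X,\bar\cH_X)[1]$.

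By the Hochschild--Kostant--Rosenberg theorem, the homology of $\cO_X\otimes\bS^1$ is the exterior algebra on $\Omega^1_X$. Its Tor algebra is the divided power algebra on $\Omega^1_X$, which lies in even total degrees. So the cohomology sheaves of $\cH_X$ are the symmetric powers $S^jT_X$ in degrees $2j$. We obtain a local-to-global spectral sequence
\begin{equation}\label{equ_ss}
E_2^{i,2j}=H^i(X,S^jT_X)\ \Rightarrow\ TH^{i+2j-1}(X),\qquad j\ge1 .
\end{equation}
It differs from the spectral sequence of \cite{PT}, which comes from the filtration by columns.

Write $\mathrm{cd}\,X\le\dim X$ for the largest degree in which a quasi-coherent sheaf on $X$ has nonzero cohomology.
\end{nparagraph}

\begin{theorem}\label{thm_scheme}
\begin{enumerate}[label=\arabic*)]
\item Suppose that $\mathrm{char}\,k=0$, or that $\mathrm{char}\,k=p$ and $\mathrm{cd}\,X\le2p-2$. Then (\ref{equ_ss}) degenerates, and
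$$
TH^n(X)\simeq\bigoplus_{j\ge1}H^{n+1-2j}(X,S^jT_X).
$$
\item Let $k$ be algebraically closed of characteristic $p$. The differential
$$
d_{2p-1}\colon H^0(X,S^{p+1}T_X)\to H^{2p-1}(X,S^2T_X)
$$
is nonzero for some smooth quasi-projective $X$ with $\mathrm{cd}\,X=2p-1$, and also for some smooth projective $X$. For the latter, the formula in 1) fails when $n=2p+1$.
\end{enumerate}
\end{theorem}

In characteristic zero, the decomposition of higher Hochschild cohomology is known (\cite{Pir}, \cite{Dar}), and what is added here is its identification with $TH^\bullet$. For ordinary Hochschild homology, counterexamples in characteristic $p$ were found in \cite{ABM}, also by approximating classifying stacks.

We need a fact from group cohomology. For a lattice $\Lambda$ with an action of a finite group $G$, let $\cK_\Lambda$ be the $G$-equivariant complex of $\bF_p$-cochains on the Eilenberg--MacLane space $K(\Lambda^*,2)$. Its cohomology is $S^jV$ in degree $2j$, where $V=\Lambda/p$. Multiplication by an integer $m$ acts on $S^jV$ by $m^j$. Taking for $m$ a primitive root modulo $p$, we see that in any hypercohomology spectral sequence of $\cK_\Lambda$ the differentials $d_r$ with $2\le r<2p-1$ vanish.

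Totaro \cite{Tot} showed that such spectral sequences need not degenerate. We need to know where the differential occurs, so we give a proof, using Steenrod operations in the manner of Carlsson \cite{Car}.

\begin{lemma}\label{lemma_lattice}
For $G=(\bZ/p)^2$ there is a lattice $\Lambda$ such that the differential
$d_{2p-1}\colon H^0(G,S^{p+1}V)\to H^{2p-1}(G,S^2V)$ is nonzero.
\end{lemma}
\begin{proof}
Let $u,v$ be a basis of $H^2(G,\bZ)$ and choose $\alpha\in\bF_{p^2}\setminus\bF_p$. The form $\zeta=(u-\alpha v)(u-\alpha^pv)$ has coefficients in $\bF_p$, so it is a class in $H^4(G,\bZ)$. Let $P^1$ be the Steenrod operation, meaning $Sq^2$ if $p=2$. It acts on $\bF_p[u,v]$ as the derivation with $u\mapsto u^p$ and $v\mapsto v^p$. At the point $(\alpha,1)$ the form $\zeta$ vanishes, while $P^1\zeta$ equals $-(\alpha^p-\alpha)^2\ne0$. Since $H^\bullet(G,\bF_p)$ is free over $\bF_p[u,v]$, the class $P^1\zeta$ is not a multiple of $\zeta$.

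Represent $\zeta$ by an extension $0\to\bZ\to\Lambda_0\to N\to0$, where $N$ is a third syzygy of $\bZ$ over $\bZ G$. Let $x\in V_0=\Lambda_0/p$ be the image of $1$. By the long exact sequence and dimension shifting, the kernel of $x\colon H^i(G,\bF_p)\to H^i(G,V_0)$ for $i\ge4$ consists of the multiples of $\zeta$. Hence $\zeta x=0$ and $P^1(\zeta)x\ne0$.

Let $Y\to BG$ be the Borel construction on $K(\Lambda_0^*,2)$, with its zero section. Let $B'$ be the $2$-skeleton of $BG$ and $Y'$ its preimage. The spectral sequence of the pair $(Y,Y'\cup BG)$ has
$$
E_2^{i,2j}=H^i(BG,B';S^jV_0),\qquad j\ge1 .
$$
This group is zero for $i\le2$ and equals $H^i(G,S^jV_0)$ for $i\ge4$.

The element $x$ defines $\tilde x\in H^2(Y,BG)$, and we regard $\zeta$ as a class on $(BG,B')$. The products $\zeta\tilde x$ and $P^1(\zeta)\tilde x$ are the images of $\zeta x$ and $P^1(\zeta)x$ under the edge map from the bottom row. So $\zeta\tilde x=0$. The Cartan formula, together with $Sq^1\zeta=0$ if $p=2$, gives
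$$
0=P^1(\zeta\tilde x)=P^1(\zeta)\tilde x+\zeta\tilde x^p=P^1(\zeta)\tilde x .
$$
Thus the nonzero class $P^1(\zeta)x\in E_2^{2p+2,2}$ is killed by some $d_r$. Its source must have $2p+2-r\ge3$, which forces $r=2p-1$.

Truncate the reduced part of $\cK_{\Lambda_0}$ to degrees $\le2p$, and take the summand on which the primitive root $m$ has eigenvalue $m$. Its only cohomology modules are $V_0$ and $S^pV_0$. The differential just found is the product with its extension class $\theta\in\Ext^{2p-1}_G(S^pV_0,V_0)$, so $\theta\ne0$.

Finally, put $\Lambda_1=(S^p\Lambda_0)^*$, $V_1=\Lambda_1/p$ and $\Lambda=\Lambda_0\oplus\Lambda_1$. In the spectral sequence of $\cK_{\Lambda_0}\otimes V_1[-2]$, the differential $d_{2p-1}$ sends the identity element of $(S^pV_0\otimes V_1)^G$ to $\pm\theta$. The K\"unneth map from this complex to $\cK_\Lambda$ is split injective on cohomology modules. It is therefore injective on $E_2=E_{2p-1}$, and the lemma follows.
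\end{proof}

\begin{proof}[Proof of theorem \ref{thm_scheme}]
\textbf{1)} Let $m=2$ in characteristic zero, and let $m$ be a primitive root modulo $p$ otherwise. The degree $m$ map of the circle acts on $\Omega^1_X$ by $m$. So it induces an endomorphism $\Psi$ of $\bar\cH_X$ acting on $S^jT_X$ by $m^j$. The truncation $\tau_{\le2j}\bar\cH_X$ is annihilated by $\prod_{i\le j}(\Psi-m^i)$, hence splits into generalized eigenspaces. In particular $E_2=E_{2p-1}$ in characteristic $p$, for every $X$.

In characteristic zero, the summand with eigenvalue $m^j$ is $S^jT_X[-2j]$. In characteristic $p$, its other cohomology sheaves are the $S^iT_X$ with $i<j$ and $i\equiv j\pmod{p-1}$. The obstructions to splitting off $S^jT_X[-2j]$ lie in the groups
$$
H^{2(j-i)+1}\big(X,\mathcal{H}om(S^jT_X,S^iT_X)\big).
$$
These vanish because $2(j-i)+1\ge2p-1$. In both cases we get maps $S^jT_X[-2j]\to\bar\cH_X$ whose sum is a quasi-isomorphism.

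\medskip\noindent
\textbf{2)} Take $G$ and $\Lambda$ from lemma \ref{lemma_lattice}. By Serre \cite{Ser}, there is a smooth complete intersection $Y$ of dimension $2p-1$ with a free action of $G$. Let $A$ be either the torus $\mathbb{G}_m\otimes\Lambda$ or the abelian variety $E\otimes\Lambda$, where $E$ is an ordinary elliptic curve. Put
$$
X=(A\times Y)/G .
$$
In the first case $X$ is affine over $Y/G$, so $\mathrm{cd}\,X\le2p-1$. In the second case $X$ is projective.

The group law identifies the derived loop space of $A$, equivariantly, with $A\times\mathrm{Spec}\,R$, where $R=k\otimes^L_{\cO_{A,0}}k$. Hence $\cH_A=\cO_A\otimes\RHom_R(k,k)$. The algebra $R$ depends only on the formal completion of $A$ at the origin, which in both cases is $\widehat{\mathbb{G}}_m\otimes\Lambda$. So $R=k\otimes^L_{k[\Lambda^*]}k$ is the algebra of chains on the topological group $B\Lambda^*$. It follows that $\cH_A\simeq\cO_A\otimes\cK_\Lambda$ equivariantly.

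The formation of $\cH$ is compatible with products and with \'etale pullback, and $\cO_Y$ is a natural summand of $\cH_Y$. Therefore the descent of $\cO_{A\times Y}\otimes\cK_\Lambda$ to $X$ is a direct summand of $\cH_X$. The spectral sequence of the lemma, tensored with $k$, maps to the spectral sequence of this summand by
$$
H^i(G,k\otimes S^jV)\to H^i\big(G,R\Gamma(A\times Y,\cO)\otimes S^jV\big).
$$

This map is injective for $i\le2p-1$. To see this, restrict to $\{0\}\times Y$ and use that the cone of $k\to R\Gamma(Y,\cO_Y)$ is concentrated in degree $2p-1$. So the differential of lemma \ref{lemma_lattice} remains nonzero in (\ref{equ_ss}).

In the first case this forces $\mathrm{cd}\,X=2p-1$. In the second case all terms are finite dimensional, so $TH^{2p+1}(X)$ has smaller dimension than the right hand side of the formula in 1).
\end{proof}

\subsection{Quivers.}

Let $I$ be a small category. We consider its representations with the pointwise tensor product, and write $P_x=kI(x,-)$ for the representable ones.

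Suppose that $I$ is the path category of a quiver. Then $P_x\otimes P_y$ is a direct sum of modules $P_z$, one for each pair of paths $x\to z\leftarrow y$ without a common last arrow. So projective representations are closed under tensor products. The next theorem therefore applies to every quiver, including infinite ones and those with oriented cycles. For a finite acyclic quiver, $\C$ may be taken to be the standard model of the bounded derived category.

\begin{theorem}\label{thm_quiver}
Let $\C$ be a small full dg-category of bounded complexes of projective representations of $I$, closed under tensor products and containing every $P_x$. Then $TH^\bullet(\C)=0$, and $\Def^c_\C(R)$ is contractible for every Artinian $R$.
\end{theorem}
\begin{proof}
Let $N$ be a $\C$-bimodule with a tensor action of the arrows of $\C$ on both sides, making the square zero extension $\C\oplus N$ monoidal with the same associator. Letting cochains take values in $N$ defines a complex $TC^\bullet(\C,N)$. This construction commutes with products. It preserves quasi-isomorphisms, since it does so on each column.

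For an arrow $f\colon x\to y$ of $I$, put $N_f(X,Y)=\Hom_k(X(x),Y(y))$. An arrow $g\colon X'\to Y'$ of $\C$ acts by the tensor product with $Y'(f)g_x=g_yX'(f)$. The bar resolution of $X$ gives a quasi-isomorphism of such bimodules
$$
\C\ \longrightarrow\ \Tot_r\prod_{x_0\to\dots\to x_r}N_{x_0\to x_r}.
$$
So it is enough to prove that each $TC^\bullet(\C,N_f)$ is acyclic.

Put $J=I(x,y)$. The column of arity $n$ computes the derived natural transformations from $\bigotimes_iX_i(x)$ to $\bigotimes_iX_i(y)$. The first of these functors is represented by $(P_x,\dots,P_x)$. By the Yoneda lemma, the column is quasi-isomorphic to its subspace $k[J^n]$ spanned by the transformations $X_1(s_1)\otimes\dots\otimes X_n(s_n)$ with $s_i\in J$.

The higher components of the differential vanish on these cochains, so they form a quasi-isomorphic subcomplex of $TC^\bullet(\C,N_f)$. Up to a sign depending on $n$, its differential is
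$$
d(s_1,\dots,s_n)=(f,s_1,\dots,s_n)+\sum_{i=1}^n(-1)^i(s_1,\dots,s_i,s_i,\dots,s_n)+(-1)^{n+1}(s_1,\dots,s_n,f).
$$
Define $\kappa(s_1,\dots,s_n)=(s_2,\dots,s_n)$ if $n\ge2$ and $s_1=f$, and let $\kappa$ be zero otherwise. Applying $\kappa$ to the first term of $d$ returns $(s_1,\dots,s_n)$. For $n\ge2$ the other terms give $-d\kappa(s_1,\dots,s_n)$, and for $n=1$ they cancel. So $\kappa d+d\kappa=1$, and $TH^\bullet(\C)=0$.

Finally, part 3) of theorem \ref{thm_main} applies with $\cG=\{P_x\}$. A formal moduli problem with zero tangent complex is trivial.
\end{proof}

\end{document}
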